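\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Voting Order on Sequential Juries of Any Size:\\ The Median Voter Theorem and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd number $n$ of jurors of known abilities vote openly, one at a time, each for the state of Nature he considers more likely, and the majority decides. Alpern and Chen proved that three jurors are most reliable in the order median, highest, lowest. They conjectured that an Ascending-Descending Order, again led by the median juror, is optimal for every $n$. We disprove the conjecture for every odd $n\ge5$: on some juries no optimal order begins with the median juror. Moreover, every rule based on ability ranks alone loses at least an absolute constant of reliability on some jury of each such size.

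Two positive results take the place of the conjecture. If consecutive abilities differ by a factor of at least two, the Ascending-Descending Order is optimal for every $n$. For arbitrary abilities and any $K\le(n+1)/2$, a suitable arrangement of the $K$ ablest jurors, followed by the others in any order, is within $2K^{-1/5}$ of optimal.
\end{abstract}

\section{Introduction}

This paper concerns juries whose members hear the earlier votes before casting their own. The jurors differ in \emph{ability}, and each votes \emph{honestly}, that is, for whichever of two equiprobable states $A$ and $B$ he then finds more likely. The \emph{reliability} of a voting order is the probability that its majority verdict is correct. An able juror who speaks early may silence those who follow, while one who speaks late may find the verdict already settled.

For three jurors, Alpern and Chen \cite[Theorem 2]{AC22} resolved this trade-off: whatever the distinct positive abilities, the unique optimal order is median, highest, lowest. For $n=2m+1$ jurors of abilities $b_1>b_2>\dots>b_n$ they proposed the \emph{Ascending-Descending Order} (ADO)
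\[
(b_{m+1},b_m,\dots,b_1,\;b_{m+2},b_{m+3},\dots,b_n).
\]
On the evidence of simulations with five and seven jurors, they conjectured that it is always optimal \cite[Conjecture 1]{AC22}.

We settle the conjecture for every jury size. It fails for the following reason. The information in the first vote is diluted by every informative vote that follows, whereas a juror seated just after the middle often decides the verdict. When abilities are close, the median juror can be worth more in that later seat. When they are far apart, he would only copy his predecessor there, and the conjectured order is right.

After reviewing the literature in Section~\ref{sec:lit}, we set up the model in Section~\ref{sec:model} and our tools in Section~\ref{sec:rel}. Sections~\ref{sec:het}--\ref{sec:large} contain the following results.

\begin{enumerate}
\item \textbf{A median voter theorem for all sizes} (Theorem~\ref{thm:het}). If $b_i\ge2b_{i+1}$ for all $i$, the optimal orders are exactly those that begin with $b_{m+1},\dots,b_1$.
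\item \textbf{The conjecture fails for every odd $n\ge5$} (Theorem~\ref{thm:median}). On an open set of juries, no optimal order begins with the median juror. This is our main result.
\item \textbf{Ranks suffice only up to size three} (Theorem~\ref{thm:rank}). No other ordering of the ranks repairs the conjecture, even approximately for large $n$.
\item \textbf{The other features of ADO also fail} (Proposition~\ref{pro:features}). The ablest juror need not vote in the middle, and optimal orders need not ascend and then descend. ADO can lose more than $1.8$ percentage points of reliability.
\item \textbf{Near-optimal orders for all juries} (Theorem~\ref{thm:approx}). For a given accuracy, only a bounded number of the ablest jurors need to be arranged.
\end{enumerate}
The proofs use neither simulation nor computer algebra. The longer ones are in the Appendix.

\section{Literature}\label{sec:lit}

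The question of which expert should speak first was studied by Ottaviani and S{\o}rensen \cite{OS01}. In their model a decision maker hears all the experts, and increasing order of expertise is not always best. For majority verdicts, Alpern and Chen found the order median, highest, lowest by exhaustive search in a discrete model \cite{AC17a}. They treated a casting-vote scheme with continuous signals in \cite{AC17b}. Their paper \cite{AC22}, whose model we use, is the closest to ours. Besides the three-juror theorem, it proves that for every odd $n$ some optimal order has its last two jurors in decreasing order. We know of no earlier proof or disproof of its conjecture for any $n\ge5$. The device of mixing strong jurors with almost uninformed ones appears in \cite[Proposition 2]{AC22}. Rhim and Goyal \cite{RG14} study voting order when the agents act as a team rather than honestly.

Honest voting is an instance of social learning \cite{BHW92,SS00}, and we follow that literature in tracking the public belief as a martingale. We compare beliefs through convex test functions, as in Blackwell \cite{Bl53}. In general, better signals need not help later agents \cite{OS01,SaSh25}, and abler jurors can give worse majority verdicts \cite{AC22}. Lemma~\ref{lem:mono} shows that for the present signals the accuracy of the \emph{last} vote is nevertheless monotone.

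\section{Signals, abilities and public beliefs}\label{sec:model}

Write $\omega=+1$ for state $A$ and $\omega=-1$ for state $B$, each with probability $1/2$. A juror of ability $a\in(0,1]$ receives a signal $s\in[-1,1]$ with density $(1+\omega as)/2$. Signals are independent given $\omega$. We identify jurors with their abilities and allow equal abilities in intermediate steps.

The \emph{public belief} after $j$ votes is $x_j=\E[\omega\mid\text{first $j$ votes}]$. It is a martingale with $x_0=0$. At public belief $x$, an honest juror votes $A$ if $x+as\ge0$ and $B$ otherwise. If $|x|\ge a$ he \emph{herds}: his vote has the sign of $x$ and the belief does not move.

If $0\le x<a$, Bayes' Law shows that he votes $A$ with probability $p=1-q$, moving the belief to $u$, and votes $B$ with probability $q$, moving it to $-v$, where
\begin{gather}
u=\frac{a+x}{2+ax-x^2},\qquad v=\frac{a-x}{2-ax-x^2},\qquad q=\frac12-\frac{x(2+a^2-x^2)}{4a},\label{eq:step}\\
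pu=\frac{(a+x)^2}{4a},\qquad qv=\frac{(a-x)^2}{4a}.\label{eq:mass}
\end{gather}
Negative beliefs are symmetric. Differentiation shows that $u$ increases in $x$ while $v$ and $q$ decrease. Also
\begin{equation}\label{eq:facts}
\frac{a-x}{2}\le v\le\frac a2\le u,\qquad x\le u\le\frac{a+x}{2},\qquad q\le\frac{a-x}{2a}\le\frac va .
\end{equation}

Thus $x_j$ always has the sign of the $j$th vote, and each vote repeats the previous one with probability at least $1/2$. A juror who does not herd leaves a belief of absolute value at most $(a+|x|)/2$. Hence, after jurors $c_1\ge\dots\ge c_j$ have voted in any order,
\begin{equation}\label{eq:range}
|x_j|\le\sum_{i=1}^j2^{-i}c_i .
\end{equation}

\section{Reliability functions}\label{sec:rel}

\subsection{The deciding vote}

For an order $\sigma$ of $n=2m+1$ jurors, let $Q(\sigma)$ be its reliability and put $W(\sigma)=2Q(\sigma)-1$. For a sequence $\rho$ of any length $r$, put $L(\rho)=\E|x_r|$, so that its last vote is correct with probability $(1+L(\rho))/2$. Both $W$ and $L$ are continuous in the abilities, by backward induction, since $q\to0$ and $u\to a$ as $x\to a$.

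\begin{lemma}\label{lem:stop}
Let $\tau$ be the first time at which one state has $m+1$ votes. Then $W(\sigma)=\E|x_\tau|$. If $\rho$ is an initial segment of $\sigma$ of length at most $m+1$, then $L(\rho)\le W(\sigma)\le L(\sigma)$.
\end{lemma}

\begin{proof}
The verdict agrees with vote number $\tau$, so $W=\E[\omega\,\mathrm{sign}(x_\tau)]=\E|x_\tau|$. The inequalities hold because $|x_j|$ is a submartingale and $m+1\le\tau\le n$.
\end{proof}

\subsection{Comparing voting sequences}

Let $T_af(x)$ be the expected value of $f$ at the new belief when a juror of ability $a$ votes at belief $x$. With $\varphi(x)=|x|$ we have $L(c_1,\dots,c_r)=T_{c_1}\cdots T_{c_r}\varphi(0)$, and \eqref{eq:mass} gives
\begin{equation}\label{eq:gain}
T_a\varphi(x)=|x|+\frac{(a-|x|)_+^2}{2a}.
\end{equation}

Let $\mathcal C$ be the class of even, convex, $1$-Lipschitz functions on $[-1,1]$. They are nondecreasing in $|x|$. Put $g_\kappa(x)=\max(|x|,\kappa)$. Every $f\in\mathcal C$ can be written as
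\begin{equation}\label{eq:rep}
f=\text{constant}+\int g_\kappa\,\nu(d\kappa)
\end{equation}
with $\nu$ a finite nonnegative measure on $[0,1)$. If $0$ is the unique minimizer of $f$, then $\nu$ gives positive mass to every interval $[0,\varepsilon]$. Finally, put $S_af(x)=f(\max(|x|,a))$. This operator preserves $\mathcal C$.

\begin{lemma}\label{lem:mono}
Let $f\in\mathcal C$.
\begin{enumerate}
\item[(i)] $T_af\in\mathcal C$ and $f\le T_af\le S_af\le f+a$. If $0$ is the unique minimizer of $f$, it is the unique minimizer of $T_af$.
\item[(ii)] $T_af$ is nondecreasing in $a$.
\item[(iii)] $L(\lambda\rho)\ge\lambda L(\rho)$ for $0<\lambda\le1$, where $\lambda\rho$ is $\rho$ with all abilities multiplied by $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:mono}.
\end{proof}

\begin{corollary}\label{cor:tools}
\textup{(i)} $L$ does not decrease when an ability is raised or a juror is inserted anywhere. Inserting a juror of ability $\delta$ increases $L$ by at most $\delta$.

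\textup{(ii)} Suppose that, with probability at least $\pi$, the verdict is decided at a belief with $|x_\tau|\le y$ while a juror of ability at least $a>y$ has yet to vote. Then
\[
W(\sigma)\le L(\sigma)-\pi\,\frac{(a-y)^2}{2a}.
\]
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:mono} and the positivity of the operators $T_a$. For (ii), write $L-W=\E[|x_n|-|x_\tau|]$ and condition on the votes up to time $\tau$. The conditional expectation is nonnegative. On the stated event, deleting all the other remaining jurors can only lower it, and then \eqref{eq:gain} applies.
\end{proof}

\subsection{Weak signals}

Multiply all abilities by a small $t>0$ and measure beliefs in units of $t$. Then \eqref{eq:mass} is unchanged, and $q$ becomes
\begin{equation}\label{eq:qt}
q_t=\frac12-\frac{x\,(2+t^2(a^2-x^2))}{4a}.
\end{equation}
At $t=0$ we obtain the \emph{limit model}, in which a juror with $a>|x|$ makes the move
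\[
x\longmapsto\frac{x\pm a}{2}\quad\text{with probability }\frac{a\pm x}{2a}.
\]
The functions $W(t\sigma)/t$ and $L(t\sigma)/t$ extend continuously in $(t,\sigma)$ to $t=0$, with values $W_0(\sigma)$ and $L_0(\sigma)$. They are smooth near any point at which all attainable beliefs are strictly below the next juror's ability in absolute value. Strict inequalities in the limit model therefore persist for small $t$. The results above hold in the limit model too, with the same proofs and with abilities of any size.

In the limit model, a juror who does not herd leaves a belief with conditional second moment $(a^2+3x^2)/4$. So if nobody herds,
\begin{equation}\label{eq:L0}
L_0(c_1,\dots,c_r)=\frac{c_r}{2}+\frac1{8c_r}\sum_{i<r}\Big(\frac34\Big)^{r-1-i}c_i^2 .
\end{equation}
By \eqref{eq:range} this applies near $c=(1,\dots,1)$, and at that point
\begin{equation}\label{eq:grad}
\partial_iL_0=\frac14\Big(\frac34\Big)^{r-1-i}\quad(i<r),\qquad \partial_rL_0=\frac12\Big(\frac34\Big)^{r-1}.
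\end{equation}

\section{Optimal voting order for heterogeneous juries}\label{sec:het}

As in \cite{AC22} for three jurors, call $\min_ib_i/b_{i+1}$ the \emph{heterogeneity index} of the abilities $b_1>b_2>\cdots$. We first show that, when this index is large, the last vote is most accurate under increasing order.

\begin{proposition}\label{pro:chain}
Let $b_1>\dots>b_N$ have heterogeneity index at least $2$, and let $\sigma$ be an order in which $b_k,b_{k-1},\dots,b_1$ occur in this relative order. Let $F=T_{b_{k-1}}\cdots T_{b_1}\varphi$, and let $Z$ be the belief just before $b_{k-1}$ votes. If $k=1$, let $F=\varphi$ and $Z=x_N$.
\begin{enumerate}
\item[(i)] $L(\sigma)=\E F(Z)$. If $k\ge2$, everyone who votes after $b_1$ herds.
\item[(ii)] If $k<N$ and $b_{k+1}$ votes after $b_k$, then $L(\sigma)<L(b_{k+1},b_k,\dots,b_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:chain}.
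\end{proof}

\begin{theorem}\label{thm:het}
Let $n=2m+1\ge3$. If the heterogeneity index is at least $2$, an order is optimal if and only if it begins with $b_{m+1},b_m,\dots,b_1$. In particular, ADO is optimal.
\end{theorem}

\begin{proof}
Put $L^*=L(b_{m+1},\dots,b_1)$. Every order with the stated beginning has $W=L^*$, by Lemma~\ref{lem:stop} and Proposition~\ref{pro:chain}(i). Let $\sigma$ be any other order. Let $k\le m+1$ be the largest index such that $b_k,\dots,b_1$ occur in $\sigma$ in this relative order.

If $k\le m$, then Proposition~\ref{pro:chain}(ii) and Corollary~\ref{cor:tools}(i) give
\[
W(\sigma)\le L(\sigma)<L(b_{k+1},\dots,b_1)\le L^*.
\]

If $k=m+1$, then $|Z|\le2b_{m+1}/3$ by \eqref{eq:range}, while $L^*=F(b_{m+1}/2)$. Since $F\in\mathcal C$,
\[
L(\sigma)\le L^*+b_{m+1}/6\le L^*+2^{-m}b_1/6 .
\]
In this case $b_1$ votes after position $m+1$. With probability at least $2^{-m}$ the first $m+1$ votes are unanimous, and then $|x_\tau|\le b_1/3$ by \eqref{eq:range}. Corollary~\ref{cor:tools}(ii) gives $W(\sigma)\le L(\sigma)-2^{-m}\cdot2b_1/9<L^*$.
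\end{proof}

\section{Should the median juror vote first?}

\begin{theorem}\label{thm:median}
For every odd $n\ge5$ there is a nonempty open set of juries with distinct abilities for which no optimal order begins with the median juror. In particular, Conjecture~1 of \cite{AC22} is false for every odd $n\ge5$.
\end{theorem}

The property in the theorem is a finite set of strict inequalities between continuous functions. It therefore suffices to find one jury of each size.

\subsection{Five jurors}

\begin{proof}[Proof of Theorem~\ref{thm:median} for $n=5$]
Take the abilities $4,5,6,16,16$ in the limit model. We show that $(5,16,16,6,4)$ strictly beats every order that begins with $6$. The theorem then follows for the jury $t\cdot(4,5,6,16,16+\eta)$ with $t,\eta>0$ small.

First consider an order $(a,16,16,d,e)$ with $a\in\{5,6\}$, and suppose by symmetry that the first vote is $A$. By \eqref{eq:L0}, $\E|x_3|=10+3a^2/512$. After $AAA$ the verdict is decided. After $ABB$ the belief is $-12+a/8$, so the fourth juror herds and decides it. The histories $AAB$ and $ABA$ each have probability $(1024-a^2)/8192$, and they lead to the beliefs $-4+a/8$ and $4+a/8$ respectively.

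In both of these histories the fifth juror matters only if the fourth votes $B$. By \eqref{eq:gain}, the further gain in $\E|x_\tau|$ from belief $x$ is
\[
G(x)=\frac{(d-|x|)^2}{2d}+\frac{d-x}{2d}\cdot\frac{\big(e-\frac{d-x}{2}\big)_+^2}{2e}\qquad(|x|<d),
\]
and $G(x)=0$ for $x\ge d$. Hence
\[
W_0=10+\frac{3a^2}{512}+\frac{1024-a^2}{8192}\Big(G(-4+\tfrac a8)+G(4+\tfrac a8)\Big).
\]
Table~\ref{tab:five} evaluates this for the proposed order and for two of its rivals.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}\toprule
Voting order & $G(-4+a/8)$ & $G(4+a/8)$ & $W_0$\\ \midrule
$(5,16,16,6,4)$ & $147/256$ & $20625/65536$ & $10.25488\ldots$\\
$(6,16,16,5,4)$ (ADO) & $49/160$ & $1089/20480$ & $10.25428\ldots$\\
$(6,16,16,4,5)$ & $4949/20480$ & $0$ & $10.24008\ldots$\\ \bottomrule
\end{tabular}
\caption{Three orders of a five-member jury in the limit model}\label{tab:five}
\end{table}

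In every remaining order that begins with $6$, the second $16$ votes fourth or fifth. Before the first $16$ votes, the belief has absolute value at most $9/2$. By Lemma~\ref{lem:mono},
\[
L_0\le T_{16}S_5T_{16}S_5\varphi(9/2)
=8+\frac{256+3(9/2)^2}{128}+\frac{41}{64}\cdot\frac{23}{128}\cdot\frac{17}{8}<10.72 .
\]
The last product comes from the only path on which $S_5$ acts, namely $9/2\to41/4\to-23/8$.

The first three jurors are $(6,16,4)$, $(6,16,5)$, $(6,4,16)$, $(6,5,16)$, $(6,4,5)$ or $(6,5,4)$. They are unanimous with respective probabilities
\[
\tfrac{19}{32},\quad\tfrac{19}{32},\quad\tfrac78\cdot\tfrac{39}{64},\quad\tfrac45\cdot\tfrac58,\quad\tfrac78\cdot\tfrac{17}{20},\quad\tfrac45,
\]
all at least $1/2$, and in each case $|x_3|\le10$. Corollary~\ref{cor:tools}(ii) gives $W_0<10.72-\frac12\cdot\frac{36}{32}<10.16$.
\end{proof}

The margin over ADO in this example is very small, which may explain why the simulations in \cite{AC22} revealed no exception.

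\subsection{Seven or more jurors}

\begin{proof}[Proof of Theorem~\ref{thm:median} for $m\ge3$]
Take $r=m+2$ \emph{strong} jurors with distinct abilities $tc_1,\dots,tc_r$, where $t$ is small and every $c_i$ is near $1$. Add $m-1$ \emph{weak} jurors, with distinct abilities below every nonzero value of $|x|$ that the strong jurors can produce in any order. The median juror is the second weakest strong juror.

Suppose an order begins with him. Then all the weak jurors herd. Moving them to the end leaves the beliefs produced by the strong jurors unchanged. The verdict is then reached at the belief $x_{m+1}$ if the first $m+1$ strong votes are unanimous, and at the belief $x_{m+2}$ otherwise. In the original order it was reached after no more strong votes than this. By Lemma~\ref{lem:stop} and the submartingale property, the move does not lower $W$.

So let the strong jurors vote first, in the order $c_1,\dots,c_r$. In the limit model put $y_0=0$ and $y_j=(c_j+y_{j-1})/2$. The first $m+1$ votes are unanimous with probability $\Pi=\prod_{j=2}^{m+1}y_j/c_j$, and then $|x_{m+1}|=y_{m+1}$. Hence
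\[
W_0=L_0(c_1,\dots,c_r)-R,\qquad R=\Pi\,\frac{(c_r-y_{m+1})^2}{2c_r}.
\]
We claim that, at $c=(1,\dots,1)$,
\begin{equation}\label{eq:first}
\partial_1W_0<\partial_iW_0\qquad(2\le i\le r).
\end{equation}

At that point $y_j=1-2^{-j}$ and $\Pi\le\frac34\cdot\frac78\cdot\frac{15}{16}<\frac58$. Put $h=2^{-m-1}$. For $i\le m+1$,
\[
-\partial_iR=\Pi h^2\Big(2^{i-1}-\tfrac12\,\partial_i\log\Pi\Big).
\]
Here $\partial_1\log\Pi>0$, while for $2\le i\le m+1$
\[
\partial_i\log\Pi=\sum_{j=i}^{m+1}\frac{2^{i-j-1}}{y_j}-1<\frac13 .
\]
Thus $-\partial_1R<\Pi h^2<-\partial_iR$. Together with \eqref{eq:grad}, this proves \eqref{eq:first} for $i\le m+1$.

For $i=r$ we have $\partial_rR=\Pi h(1-h/2)<\Pi h$. By \eqref{eq:grad}, and since $m\ge3$,
\[
\partial_rW_0-\partial_1W_0>\frac18\Big(\frac34\Big)^m-\Pi h(1+h)\ge2^{-m}\Big(\frac{27}{64}-\frac{85}{256}\Big)>0 .
\]

By smoothness, \eqref{eq:first} also holds for $W/t$ when $t$ is small and $c$ lies in a small cube around $(1,\dots,1)$. Exchanging the first juror with the weakest strong juror lowers $c_1$ and raises some $c_i$ by the same amount, along a segment in that cube. The exchange therefore strictly increases $W$.
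\end{proof}

\subsection{Rules based on ranks}

A \emph{rank order} assigns the ranks $1,\dots,n$ to voting positions without regard to the values of the abilities. ADO is an example.

\begin{theorem}\label{thm:rank}
For odd $n$, some rank order is optimal for all juries of $n$ distinct abilities if and only if $n\le3$. Moreover, there is an absolute constant $\gamma>0$ such that, for every odd $n\ge5$, every rank order falls short of the optimal reliability by at least $\gamma$ on some jury.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, and $n=3$ is \cite[Theorem 2]{AC22}. For $n\ge5$, a rank order that begins with the median fails on the juries of Theorem~\ref{thm:median}. Any other rank order fails on those of Theorem~\ref{thm:het}. As there are finitely many rank orders for $n=5$, it remains to find a constant for all $n\ge7$.

For the four abilities $\frac18,\frac14,\frac12,1$, increasing order is the unique maximizer of $L$, by Proposition~\ref{pro:chain}(ii) and Corollary~\ref{cor:tools}(i). For four small, distinct and nearly equal abilities it is not a maximizer, since \eqref{eq:grad} gives $\partial_3L_0=\frac14>\frac{27}{128}=\partial_4L_0$. So, for some $\gamma>0$, each rank order of four jurors misses the maximum of $L$ by at least $4\gamma$ on one of these two quadruples.

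Given a rank order of $n\ge7$ jurors, choose the quadruple on which the induced order $\rho$ of the four ablest does so. Add $n-4$ weaker jurors of total ability below $2\gamma$. The given order has $W\le L(\rho)+2\gamma$, by Lemma~\ref{lem:stop} and Corollary~\ref{cor:tools}(i). An order that begins with the best arrangement of the quadruple has $W\ge L(\rho)+4\gamma$, by Lemma~\ref{lem:stop}.
\end{proof}

\section{Larger juries}\label{sec:large}

As the jury grows, the remaining features of ADO fail too, and the loss can be substantial.

\begin{proposition}\label{pro:features}
For every odd $n\ge7$ there is a jury of distinct abilities for which
\begin{enumerate}
\item[(i)] no optimal order has the ablest juror in position $m+1$.
\end{enumerate}
For every sufficiently large odd $n$ there are juries of distinct abilities for which, respectively,
\begin{enumerate}
\item[(ii)] ADO falls short of the optimal reliability by more than $0.018$;
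\item[(iii)] no optimal order consists of an ascending run followed by a descending run;
\item[(iv)] the heterogeneity index is $7/6$ and ADO is not optimal.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:features}.
\end{proof}

Although no single rank order is close to optimal for all juries, a bounded list of rank orders always contains one that is.

\begin{theorem}\label{thm:approx}
Consider any jury of odd size $n$, and let $1\le K\le(n+1)/2$. Let $\rho$ maximize $L$ among the orders of the $K$ ablest jurors. Then every order that begins with $\rho$ has reliability within $2K^{-1/5}$ of the optimum.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:approx}.
\end{proof}

Finding $\rho$ requires comparing $K!$ orders over $2^K$ voting histories each, and juries with $n<2K-1$ can be searched exhaustively. So for any fixed accuracy, a near-optimal order can be found with $O(n)$ arithmetic operations and comparisons.

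\section{Concluding remarks}

Three is the largest odd jury size for which ability ranks determine an optimal order. From five jurors on, they do not even determine who should vote first. The order proposed by Alpern and Chen is nevertheless exactly optimal at every size when abilities are well separated. For arbitrary abilities, a bounded amount of numerical information about the ablest jurors is enough to come close to the optimum.

Two quantitative questions remain open. The least heterogeneity index that guarantees the optimality of ADO for all $n$ lies between $7/6$ and $2$, and we have not determined it. We also do not claim that the exponent $1/5$ in Theorem~\ref{thm:approx} is best possible.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

The inequality $f\le T_af$ is Jensen's. The inequality $T_af\le S_af$ holds because the new belief has absolute value at most $\max(|x|,a)$. The Lipschitz condition gives $S_af\le f+a$.

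For $0\le x<a$, equation \eqref{eq:mass} and the inequality $v\le u$ give
\begin{equation}\label{eq:max}
T_ag_\kappa(x)=\max\Big\{\kappa,\ \frac{(a+x)^2}{4a}+\kappa q,\ \frac{a^2+x^2}{2a}\Big\}.
\end{equation}
The middle term has second derivative $(1+3\kappa x)/(2a)>0$, so $T_ag_\kappa$ is convex on $[0,a]$. Its value at $0$ is $\max(\kappa,a/2)$, which is its minimum. If $\kappa\le a/2$, the third term shows that the minimum is attained only at $0$.

By \eqref{eq:rep}, $T_af$ is therefore convex and nondecreasing on $[0,a]$, and it has the unique minimizer $0$ if $f$ does. Since $T_af\ge f$, with equality on $[a,1]$, its left derivative at $a$ is at most that of $f$. Hence $T_af$ is convex and $1$-Lipschitz on $[0,1]$. Being even and nondecreasing in $|x|$, it belongs to $\mathcal C$. This proves (i).

For (ii), each term in \eqref{eq:max} is nondecreasing in $a$ for $a>x$. In particular,
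\[
\partial_aq=\frac{x(2-a^2-x^2)}{4a^2}\ge0 .
\]
For $a\le x$ we have $T_af(x)=f(x)$, so (ii) follows from \eqref{eq:rep}.

For (iii), $T_{\lambda a}g_{\lambda\kappa}(\lambda x)$ equals $\lambda$ times the right side of \eqref{eq:max}, with $q$ replaced by $q_\lambda\ge q$ from \eqref{eq:qt}. By \eqref{eq:rep}, $T_{\lambda a}f(\lambda x)\ge T_a[f(\lambda\,\cdot)](x)$ for all $f\in\mathcal C$ and all $x$. Backward induction along $\rho$, starting from $\varphi(\lambda x)=\lambda\varphi(x)$, completes the proof. \qed

\subsection{Proof of Proposition~\ref{pro:chain}}\label{app:chain}

(i) For $j\le k$, all the predecessors of $b_j$ are weaker than he is. By \eqref{eq:range} he faces a belief with $|x|\le b_j/3$, and by \eqref{eq:facts} he leaves one with $|x|\ge b_j/3$. If $j\le k-1$, every juror outside $\{b_k,\dots,b_1\}$ has ability at most $b_j/4$. So all such jurors who vote after $b_{k-1}$ herd, which proves (i).

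(ii) Write $b=b_k$, $c=b_{k+1}\le b/2$ and $y=c/3$. The predecessors of $b$ are among $b_{k+2},b_{k+3},\dots$, so he faces a belief with $|x|\le y$.

Let $U$ be the product of the operators of the jurors who vote after $b$ and before $Z$ is reached. If $c$ is not among them, insert him, which can only increase $U$ on $\mathcal C$. All the others have ability at most $c/2$. By (i) and Lemma~\ref{lem:mono},
\[
L(\sigma)\le T_bUF(y),\qquad L(b_{k+1},\dots,b_1)=T_bF(c/2).
\]
Define
\[
H(\kappa)=T_bUg_\kappa(y),\qquad \bar H(\kappa)=T_bg_\kappa(c/2).
\]
Since $0$ is the unique minimizer of $F$, by \eqref{eq:rep} it suffices to prove that $H\le\bar H$, with strict inequality near $\kappa=0$.

For $\kappa\ge c$ we have $Ug_\kappa=g_\kappa$, so $H(\kappa)\le\bar H(\kappa)$.

For smaller $\kappa$, let $u,v,q$ be the quantities \eqref{eq:step} for juror $b$ at belief $y$, and let $\bar u,\bar v$ be those at belief $c/2$. By \eqref{eq:facts} and the monotonicity of $v$,
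\[
u,\bar u\ge c,\qquad v\ge5c/6,\qquad 3c/4\le\bar v\le v .
\]
The function $\bar H$ equals $(b^2+c^2/4)/(2b)$ on $[0,\bar v]$ and is affine on $[\bar v,\bar u]$. The function $H$ is convex and nondecreasing. So it is enough to show that, for $\kappa_0=\min(\bar v,c)$,
\begin{equation}\label{eq:target}
H(\kappa_0)<\frac{b^2+c^2/4}{2b}=\frac{b^2+y^2}{2b}+\frac{60c^2}{864b}.
\end{equation}

If $v\ge c$, all the jurors in $U$ herd, and $H(\kappa_0)=(b^2+y^2)/(2b)$.

Suppose $v<c$. At belief $u$ they all still herd. At belief $-v$ they herd until $c$ votes. Those who follow $c$ do not change $g_{\kappa_0}$, since $\kappa_0>c/2$. This branch therefore has value
\[
T_cg_{\kappa_0}(v)\le T_cg_v(v)\le\frac{(c+v)^2}{4c}+v\,\frac{c-v}{2c}=v+\frac{c^2-v^2}{4c}.
\]
We have $q\le v/b$, and $v(c^2-v^2)$ is decreasing for $v\ge5c/6$. Hence
\[
H(\kappa_0)\le\frac{b^2+y^2}{2b}+\frac{v(c^2-v^2)}{4bc}\le\frac{b^2+y^2}{2b}+\frac{55c^2}{864b},
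\]
which proves \eqref{eq:target}. \qed

\subsection{Proof of Proposition~\ref{pro:features}}\label{app:features}

(i) Take $m+1$ strong jurors with small, distinct, nearly equal abilities, and $m$ weak jurors of ability at most $\delta$. By \eqref{eq:range}, $|x_{m+1}|$ is below all the strong abilities by a margin independent of small $\delta$.

Consider an order with a strong juror after position $m+1$, and let $\rho$ be the induced order of the strong jurors. The first $m+1$ votes are unanimous with probability at least $2^{-m}$. Corollary~\ref{cor:tools} gives $W\le L(\rho)+m\delta-\beta$, with $\beta>0$ independent of $\delta$.

For small $\delta$, an order that begins with $\rho$ has $W=L(\rho)$, because the weak jurors herd. So every optimal order begins with the strong jurors, arranged to maximize $L$. For $m\ge3$, \eqref{eq:grad} gives
\[
\partial_mL_0=\tfrac14>\tfrac12\big(\tfrac34\big)^m=\partial_{m+1}L_0 .
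\]
Hence the ablest juror is not last in that arrangement.

\medskip
For (ii) and (iii) we use repeated abilities, which can afterwards be made distinct by continuity. Write $d^{[j]}$ for $j$ jurors of ability $d$. Along such a sequence the gains in \eqref{eq:gain} have finite total expectation, so a belief starting in $[-d,d]$ tends to $d$ in absolute value. Hence $T_d^jf\to S_df$ for $f\in\mathcal C$, and the convergence is uniform by the Lipschitz condition.

Take $c=2/3$, $d=2/5$ and $f=T_cS_d\varphi$. Juror $c$ at belief $d$ has $v=10/59<d$ and $q=59/375$. Thus
\[
f(0)=\frac25,\qquad f(d)=\frac{(c+d)^2}{4c}+dq=\frac{306}{625}.
\]

(ii) The jury has one juror $c$, $m$ jurors $d$, and $m$ jurors of negligible total ability $\delta$. ADO begins with $(d^{[m]},c)$, so it has $W\le T_c\varphi(d)+\delta=\frac{34}{75}+\delta$. An order that begins with $(d^{[j]},c,d^{[j]})$, where $j=\lfloor m/2\rfloor$, has $W\ge L(d^{[j]},c,d^{[j]})\to f(d)$. Finally,
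\[
\tfrac12\big(\tfrac{306}{625}-\tfrac{34}{75}\big)=\tfrac{34}{1875}>0.018 .
\]

(iii) The jury has two jurors $c$ and $n-2$ jurors $d$. In an order that ascends and then descends, the two ablest jurors are adjacent. Such an order has
\[
W\le S_dT_cT_cS_d\varphi(0)=T_cf(d).
\]
An order that begins with $(d^{[j]},c,d^{[j]},c,d^{[j]})$, where $j=\lfloor(m-1)/3\rfloor$, has $W\ge T_cS_df(d)-o(1)$. Now $T_cS_df(d)-T_cf(d)=q\,(f(d)-f(v))$. This is positive because $f$ is convex and $f(0)<f(d)$.

(iv) Take $b_i=t(6/7)^{i-2}$. After $b_1$ votes in ADO we have $|x|\ge(b_1-b_2)/2=t/12$. For large $m$ everyone after him herds, so ADO has $W=L(b_{m+1},\dots,b_2,b_1)$.

In the limit model write $a=1$ and $b=7/6$ for the two highest abilities, and let $x$ be the belief after $b_{m+1},\dots,b_3$. Then $|x|\le3/4$ by \eqref{eq:range}, and
\[
\E x^2\longrightarrow\frac14\sum_{j\ge1}\Big(\frac34\Big)^{j-1}\Big(\frac{36}{49}\Big)^j=\frac9{22}\qquad(m\to\infty).
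\]
Since $(3/4+7/6)/2<1$, neither $a$ nor $b$ herds, whichever votes first. By \eqref{eq:L0},
\[
L_0(\dots,a,b)-L_0(\dots,b,a)=\frac{(b-a)\,(3ab-a^2-b^2-3\E x^2)}{8ab}.
\]
The second factor in the numerator tends to $\frac{41}{36}-\frac{27}{22}<0$. For large $m$, and then small $t$, Lemma~\ref{lem:stop} shows that exchanging $b_1$ and $b_2$ improves on ADO. \qed

\subsection{Proof of Theorem~\ref{thm:approx}}\label{app:approx}

We first show that votes cannot concentrate the belief near zero.

\begin{lemma}\label{lem:ball}
Suppose the public belief $Y$ satisfies $\Pr(|Y|<y)\le Cy$ for all $y>0$. Then so does the belief $Y'$ after one more vote.
\end{lemma}

\begin{proof}
Let $a$ be the voter's ability and put $\Phi(y)=\Pr(|Y|<y)$. For $y\ge a$, the events $|Y|<y$ and $|Y'|<y$ coincide.

For $y\le a/2$, the event $|Y'|<y$ requires $|Y|<a$ and a contrary vote with $v<y$. Such a vote has probability $q\le v/a<y/a$, so $\Pr(|Y'|<y)\le\Phi(a)\,y/a\le Cy$.

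For $a/2<y<a$, choose $w\in(0,a)$ with $u(w)=y$, and evaluate $u,v,q$ at $w$. If $w\le|Y|<a$, only a contrary vote can give $|Y'|<y$, and it has probability at most $q$. Thus
\[
\Pr(|Y'|<y)\le(1-q)\Phi(w)+q\Phi(a)\le C\big(w+q(a-w)\big).
\]
The martingale identity $w=pu-qv$ and \eqref{eq:facts} give $y-w=q(u+v)\ge q(a-w)$. So the last bound is at most $Cy$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $0<\varepsilon<1$. Every sequence $\sigma=(c_1,\dots,c_n)$ has a subsequence $\rho'$ of length at most $\lceil4\varepsilon^{-5}\rceil$ with $L(\rho')\ge L(\sigma)-3\varepsilon$.
\end{lemma}

\begin{proof}
If all abilities are below $\varepsilon$, then $L(\sigma)<\varepsilon$ and the empty sequence will do. Otherwise put $\lambda=1-\varepsilon$ and scan $\sigma$ from the left. Let $Y_i$ be the belief generated by the jurors kept among the first $i$, voting on their own. Discard everyone before the first juror of ability at least $\varepsilon$, and keep that juror. After him, keep $c_i$ if and only if
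\[
\Pr(|Y_{i-1}|<\lambda c_i)>\varepsilon .
\]
Let $\rho'$ consist of the kept jurors.

\emph{Length.} The first kept juror leaves $|Y|\ge\varepsilon/2$. By Lemma~\ref{lem:ball}, $\Pr(|Y_i|<y)\le2y/\varepsilon$ from then on. Every later kept juror therefore has $c_i>\varepsilon^2/2$. By \eqref{eq:gain}, he raises $\E|Y|$ by at least
\[
\varepsilon\,\frac{(\varepsilon c_i)^2}{2c_i}>\frac{\varepsilon^5}{4}.
\]
Since $\E|Y|\le1$, there are fewer than $4\varepsilon^{-5}$ such jurors.

\emph{Loss.} Put $f_n=\varphi$. Define $f_{i-1}=T_{c_i}f_i$ if $c_i$ is kept, and $f_{i-1}=S_{\lambda c_i}f_i$ if he is discarded. By Lemma~\ref{lem:mono},
\[
\lambda L(\sigma)\le L(\lambda\sigma)\le f_0(0).
\]
The numbers $\Delta_i=f_{i-1}(0)-f_i(0)$ are nonnegative, and their sum is $f_0(0)\le1$. Now telescope:
\[
f_0(0)-L(\rho')=\sum_{i=1}^n\big(\E f_{i-1}(Y_{i-1})-\E f_i(Y_i)\big).
\]
A kept juror contributes $0$. The jurors discarded at the start contribute at most $\varepsilon$ in all, because the product of their operators is a single $S_a$ with $a<\varepsilon$. Any other discarded juror contributes
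\[
\E\big[(S_{\lambda c_i}f_i-f_i)(Y_{i-1})\big]\le\Pr(|Y_{i-1}|<\lambda c_i)\,\big(f_i(\lambda c_i)-f_i(0)\big)\le\varepsilon\Delta_i .
\]
Hence $\lambda L(\sigma)\le L(\rho')+2\varepsilon$. As $L(\sigma)\le1$, the lemma follows.
\end{proof}

The theorem is trivial for $K\le4$. Otherwise, apply Lemma~\ref{lem:thin} to an optimal order $\sigma$, with $\varepsilon=(4/K)^{1/5}$. Extend $\rho'$ to $K$ jurors, and replace the $i$th ablest of them by $b_i$ for each $i$. By Corollary~\ref{cor:tools}(i) this does not lower $L$, so $L(\rho)\ge L(\rho')$. If $\sigma'$ begins with $\rho$, Lemma~\ref{lem:stop} gives
\[
W(\sigma')\ge L(\rho)\ge L(\sigma)-3\varepsilon\ge W(\sigma)-3\varepsilon .
\]
Therefore $Q(\sigma)-Q(\sigma')\le\frac32(4/K)^{1/5}<2K^{-1/5}$. \qed

\end{document}
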